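\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{A Short Proof of Supersaturation for\\ Hypergraph-Weighted Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cH$ and $\cF$ be hypergraphs on the same vertices, and suppose that every independent set of $\cF$ spans few edges of $\cH$. Spiro recently showed that if $\cH$ has many edges, then so does $\cF$. We give a short proof of his theorem which uses one round of random sampling and no probabilistic tool beyond Markov's inequality. One of the two exponents in the theorem as printed is too large for certain parameters. We prove the printed statement for all parameters where it is true, and we determine the optimal exponent for the others. The example showing optimality also answers a question of Spiro.
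\end{abstract}

\section{Introduction}

An extremal theorem says that a large enough object contains some forbidden structure, and a supersaturation theorem says that a still larger object contains it many times. Such theorems go back at least to Erd\H{o}s and Simonovits~\cite{ES}. Ferber, McKinley, and Samotij~\cite{FMS} showed that one can obtain them knowing only an upper bound on the extremal function, by applying that bound to a random induced subgraph.

Spiro~\cite{Spiro} extended this principle to a very general setting, and our aim is to give a short proof of his main theorem. We first describe what it says about graphs.

\subsection{Generalized Tur\'an Problems}

Write $\#(H,G)$ for the number of copies of $H$ in $G$. Following Alon and Shikhelman~\cite{AS}, let $\ex(n,H,F)$ be the largest value of $\#(H,G)$ over all $F$-free graphs $G$ with $n$ vertices. Supersaturation for this function was studied in~\cite{GNV,HP}, among other places. The following bounds for general $H$ and $F$ are parts (ii) and (iii) of~\cite[Theorem~1.1]{Spiro}.\footnote{Spiro assumes that $F$ has no isolated vertices. We assume only $\be\ge0$, which follows from his hypotheses.}

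\begin{thm}\label{thm:graphs}
Let $H$ and $F$ be graphs with $h$ and $f$ vertices, and suppose $\ex(n,H,F)=O(n^\be)$ with $0\le\be<h$. There is a $k_0$ such that every $n$-vertex graph $G$ with $\#(H,G)\ge kn^\be$ and $k\ge k_0$ satisfies the following.
\begin{itemize}
\item[(i)] If $f\ge h-\be$, then $\#(F,G)=\Omega\big(k^{\frac{f}{h-\be}}\big)$.
\item[(ii)] If $f<h-\be$ and $H$ contains no copy of $F$, then $\#(F,G)=\Omega\big(k^{\frac{2}{h-\be-f+2}}\big)$.
\end{itemize}
\end{thm}

\subsection{Weighted Independent Sets}

We use the framework of~\cite{Spiro}. A set of vertices is \emph{independent} if it contains no edge of $\cF$; the word will always refer to $\cF$.

\begin{defn}
A \emph{hypergraph pair} $(\cH,\cF)$ consists of two hypergraphs with a common finite vertex set.\footnote{We allow repeated edges in $\cF$ but not in $\cH$. The latter convention is also used in the proofs of~\cite{Spiro}. Without it Theorem~\ref{thm:main}(i) fails, since $\cH$ could consist of many copies of one edge of $\cF$.} For positive integers $h$ and $f\le f'$, the pair is \emph{$(h,f,f')$-bounded} if the edges of $\cH$ have size at most $h$ and those of $\cF$ have size between $f$ and $f'$. A family $\cP$ of pairs is \emph{hereditary} if, along with $(\cH,\cF)$, it contains the induced pair $(\cH[S],\cF[S])$ for every vertex set $S$. Let $\cP_n$ denote its $n$-vertex members, and let $\ex(n,\cP)$ be the maximum of $e(\cH[I])$ over all $(\cH,\cF)\in\cP_n$ and all independent sets $I$ (or $0$ if $\cP_n$ is empty).
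\end{defn}

The main theorem is as follows.

\begin{thm}\label{thm:main}
Let $\cP$ be a hereditary family of $(h,f,f')$-bounded pairs, and suppose $\ex(n,\cP)=O(n^\be)$ for some real $\be<h$. There is a $k_0$ such that every $(\cH,\cF)\in\cP_n$ with $e(\cH)\ge kn^\be$ and $k\ge k_0$ satisfies the following.
\begin{itemize}
\item[(i)] If $f\ge h-\be$, then
\[e(\cF)=\Omega\Big(k^{\frac{f}{h-\be}}\Big).\]
\item[(ii)] If $f<h-\be$ and no edge of $\cH$ contains an edge of $\cF$, then
\[e(\cF)=\Omega\Big(k^{\frac{2}{h-\be-\max\{f,2\}+2}}\Big).\]
\end{itemize}
\end{thm}

Part (i) is exactly the first bound of~\cite[Theorem~1.7]{Spiro}. The second bound is printed there with
\[\mu=\min\{f',\lceil h-\be\rceil-1\}\]
in place of $\max\{f,2\}$. Part (ii) implies the printed bound whenever $\mu\le\max\{f,2\}$, and in particular whenever $f=f'$. For $\be<0$ both versions are vacuous, as our proof shows. In every remaining case \emph{the printed bound is false}, because the exponent in (ii) cannot be increased.

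\begin{prop}\label{prop:sharp}
Let $f,h$ be integers and $\be\ge0$ a real number with $2\le f<h-\be$. There is a hereditary family $\cP$ of $(h,f,f)$-bounded pairs, in none of which an edge of $\cH$ contains an edge of $\cF$, such that $\ex(n,\cP)=O(n^\be)$ and the following holds. For arbitrarily large $k$, there are $n$ and $(\cH,\cF)\in\cP_n$ with
\[e(\cH)=kn^\be\qquad\text{and}\qquad e(\cF)=O\Big(k^{\frac{2}{h-\be-f+2}}\Big).\]
\end{prop}

Indeed, if $\mu>\max\{f,2\}$, then the proposition applied with $\max\{f,2\}$ in place of $f$ gives an $(h,f,f')$-bounded counterexample. For instance, when $(h,f,f',\be)=(4,2,3,0)$ the printed exponent is $2/3$ and the true one is $1/2$. The slip is in the last display of the proof in~\cite{Spiro}, where the size of an edge is bounded from above although a lower bound is needed. It carries over to~\cite[Theorem~1.4(iii)]{Spiro}, but does not affect the applications to graphs.

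Spiro's proof, the only earlier one we know of, passes to a partite subhypergraph of $\cH$ and shrinks its parts one at a time. Each step uses the inequalities of Chernoff and Chebyshev, and the target sampling rate is revised along the way while six invariants are maintained. In our proof each edge of $\cH$ reads off its own sampling rate from the degrees of its subsets in $\cF$. This removes the partition, the iteration, and the need for concentration.

Several ingredients have precedents. Applying the extremal bound to a random subset comes from~\cite{FMS}, and Spiro's proof also holds a few vertices fixed while sampling the rest. Our choice of these vertices resembles the choice of a core in work on spread families~\cite{ALWZ,KZ}. The deletion step in Lemma~\ref{lem:sample} is a hypergraph version of the independence covering lemma of Lokshtanov, Panolan, Saurabh, Sharma, and Zehavi~\cite[Lemma~1.1]{LPSSZ}. Lemma~\ref{lem:degree} adapts the standard device of orienting the edges of a graph by degree; see Chiba and Nishizeki~\cite{CN}. We do not use any result of these papers.

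\medskip
\textbf{Organization.} Section~\ref{sec:app} deduces Theorem~\ref{thm:graphs} from Theorem~\ref{thm:main}, and Section~\ref{sec:sharp} proves Proposition~\ref{prop:sharp}. The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:main}, which can be read on its own. Section~\ref{sec:conc} contains some remarks.

\medskip
\textbf{AI Declaration.} The proofs and text of this paper were produced by an AI model.

\section{Proof of the Application}\label{sec:app}

This deduction follows~\cite{Spiro} and is included for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
For a graph $G$, let $\cH_G$ consist of the $h$-sets of vertices that contain a copy of $H$, and let $\cF_G$ consist of the $f$-sets that contain a copy of $F$. Let $\cP$ be the family of all pairs $(\cH,\cF_G)$, where $G$ is a graph and $\cH$ is a spanning subhypergraph of $\cH_G$. It is hereditary and $(h,f,f)$-bounded. Independent sets of $\cF_G$ induce $F$-free graphs, so
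\[\ex(n,\cP)\le\max_{n'\le n}\ex(n',H,F)=O(n^\be).\]
Since $e(\cH_G)\ge\#(H,G)/h!$ and $e(\cF_G)\le\#(F,G)$, part (i) follows from Theorem~\ref{thm:main}(i).

For (ii), note that $f\ge2$. Label each vertex of $G$ independently with a uniformly random vertex of $H$, and let $G'$ keep the edges whose two labels are adjacent in $H$. With probability at least $h^{-h}$, the labels on a given copy of $H$ form an isomorphism to $H$, and the copy is then an induced subgraph of $G'$. So for some labeling, at least $h^{-h}\#(H,G)$ vertex sets induce a copy of $H$ in $G'$. Let $\cH$ consist of these sets. None of them contains an edge of $\cF_{G'}$, so Theorem~\ref{thm:main}(ii) applies to $(\cH,\cF_{G'})$ and gives the result.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\ell=h-f+2$. For $t\ge2$, take disjoint sets $R,V_1,\ldots,V_\ell$ with $|R|=f-2$ and $|V_j|=t$. The edges of $\cH_t$ are the sets formed by $R$ and one vertex from each $V_j$. The edges of $\cF_t$ are the sets formed by $R$ and two vertices from the same $V_j$. No edge of $\cH_t$ contains an edge of $\cF_t$. Let $\cP$ consist of all pairs induced from the pairs $(\cH_t,\cF_t)$.

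An independent set which contains $R$ has at most one vertex in each $V_j$, and a set which does not contain $R$ spans no edge of $\cH_t$. Hence $\ex(n,\cP)\le1=O(n^\be)$. The pair $(\cH_t,\cF_t)$ has $n=\Theta(t)$ vertices and $e(\cH_t)=t^\ell$, so $k=e(\cH_t)/n^\be=\Theta(t^{\ell-\be})$ tends to infinity with $t$. Finally, $e(\cF_t)=\ell\binom t2=O(k^{2/(\ell-\be)})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The idea is to sample vertices with probability about $1/q$, and then to delete one vertex from each edge of $\cF$ that appears. An independent edge $e$ of $\cH$ that has been sampled is likely to survive, provided that for each $i$ only $O(q^i)$ edges of $\cF$ have exactly $i$ vertices outside $e$. We let each $e$ choose its own $q$, which is determined by some subset $T\sub e$ of large degree in $\cF$. We then treat all edges with the same choice together, putting $T$ into the sample for free. Few sets $T$ have large degree, so the resulting bounds can be summed.

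Until the final proof, fix $0\le\be<h$ and $C\ge1$, and put $\ga=h-\be$. Fix an $(h,f,f')$-bounded pair $(\cH,\cF)$ without repeated edges, on a set $V$ of $n\ge1$ vertices, such that
\begin{equation}\label{eq:hyp}
e(\cH[I])\le C(|I|+1)^\be\qquad\text{for every independent set }I.
\end{equation}
Let $m_s$ be the number of edges of $\cF$ of size $s$. Implicit constants depend only on $h,f',\be,C$.

We first decide which vertex of each edge is to be deleted.

\begin{defn}
For $B\sub V$, let $\deg(B)$ be the number of vertices $v\notin B$ such that $B\cup\{v\}$ is an edge of $\cF$. In each edge $g$ of $\cF$, fix a vertex $r(g)$ that maximizes $\deg(g\sm\{r(g)\})$, and call it the \emph{root} of $g$. For $A\sub V$ and $i\ge1$, let $d_i(A)$ be the number of edges $g\supseteq A$ of $\cF$ with $|g\sm A|=i$, except that for $i=1$ we count only those with $r(g)\in A$.
\end{defn}

\begin{lem}\label{lem:degree}
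If $|A|+i=s$, then $d_i(A)^{1/i}\le\min\{n,\sqrt{sm_s}\}$.
\end{lem}

\begin{proof}
Clearly $d_i(A)\le n^i$ and $d_i(A)\le m_s$, so it remains to show that $d_1(A)^2\le sm_s$. Each edge $g=A\cup\{v\}$ counted by $d_1(A)$ gives an $(s-1)$-set $B=g\sm\{r(g)\}$. These sets are distinct because $B\sm A=\{v\}$. By the choice of the root, each has $\deg(B)\ge\deg(A)\ge d_1(A)$. Thus $d_1(A)^2\le\sum_{|B|=s-1}\deg(B)=sm_s$.
\end{proof}

The next lemma is the only probabilistic step.

\begin{lem}\label{lem:sample}
Let $T\sub V$ and $1\le q\le n$. Let $\cE$ be a set of independent edges of $\cH$ such that every $e\in\cE$ contains $T$ and satisfies $d_i(A)\le q^i$ for all $A\sub e$ and $i\ge1$. Then
\[|\cE|=O\big(n^\be q^{\ga-|T|}\big).\]
\end{lem}

\begin{proof}
Let $S$ contain $T$, and contain each other vertex independently with probability $p=2^{-h-3}/q$. Delete from $S$ the root of every edge of $\cF[S]$. The resulting set $I$ is independent. Call $S$ \emph{small} if $|S|\le4(h+1)n/q$.

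Fix $e\in\cE$ and condition on the event $e\sub S$, which has probability at least $p^{h-|T|}$. If $e\not\sub I$, then $S$ contains an edge $g$ of $\cF$ whose root lies in $e$. Since $e$ is independent, $i=|g\sm e|$ is at least $1$, and $g$ is counted by $d_i(g\cap e)$. So the conditional probability that $e\not\sub I$ is at most
\[\sum_{A\sub e}\sum_{i\ge1}d_i(A)p^i\le2^h\sum_{i\ge1}(pq)^i\le\frac14.\]
The conditional expectation of $|S|$ is at most $h+pn\le(h+1)n/q$. By Markov's inequality, the conditional probability that $S$ is not small is also at most $1/4$.

Therefore, for each $e\in\cE$, with probability at least $\frac12p^{h-|T|}$ the set $S$ is small and $e\sub I$. By linearity of expectation, some small $S$ has $e(\cH[I])\ge\frac12p^{h-|T|}|\cE|$. On the other hand, \eqref{eq:hyp} gives $e(\cH[I])=O((n/q)^\be)$, and the lemma follows.
\end{proof}

We now sum over the possible sets $T$. For $s\ge2$, define
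\[\theta(s)=1+\max\Big\{\frac{\ga-s}{s},\frac{\ga-s}{2}\Big\}=
\begin{cases}\ga/s&\text{if }s\ge\ga,\\(\ga-s+2)/2&\text{if }s\le\ga,\end{cases}\]
which is positive and decreasing in $s$.

\begin{prop}\label{prop:count}
The number of independent edges of $\cH$ is $O\Big(n^\be\Big(1+\sum_{s=2}^{f'}m_s^{\theta(s)}\Big)\Big)$.
\end{prop}

\begin{proof}
If $\cF$ has no edge of size at least $2$, then the union of all independent sets is independent, and \eqref{eq:hyp} gives the result. So assume that it has such an edge.

For each independent edge $e$ of $\cH$, choose $T\sub e$ and $i\ge1$ to maximize $d_i(T)^{1/i}$. Let $\cE_{T,i}$ be the set of edges that choose $(T,i)$. Fix a nonempty $\cE_{T,i}$, and put $q=d_i(T)^{1/i}$ and $s=|T|+i$. Since the empty set was an available choice, $q\ge d_j(\emptyset)^{1/j}=m_j^{1/j}$ for every $j\ge2$. In particular $q\ge1$, so $d_i(T)>0$, and as $d_1(\emptyset)=0$ this forces $2\le s\le f'$. Together with Lemma~\ref{lem:degree}, we get
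\[m_s^{1/s}\le q\le\min\{n,\sqrt{sm_s}\}.\]
Hence $q^{\ga-s}=O(m_s^{\theta(s)-1})$, by the lower bound if $s\ge\ga$ and by the upper bound otherwise. The maximality of $q$ means that Lemma~\ref{lem:sample} applies to $\cE_{T,i}$. Since $q^{\ga-|T|}=d_i(T)\,q^{\ga-s}$, it gives
\[|\cE_{T,i}|=O\big(n^\be\,d_i(T)\,m_s^{\theta(s)-1}\big).\]
An edge of size $s$ has $2^s$ subsets, so the sum of $d_i(T)$ over all $(T,i)$ with $|T|+i=s$ is at most $2^sm_s$. Summing over $(T,i)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $C\ge1$ with $\ex(n,\cP)\le Cn^\be$ for all $n\ge1$, put $\ga=h-\be$, and let $(\cH,\cF)\in\cP_n$ have $e(\cH)\ge kn^\be$ with $k\ge k_0>0$.

Suppose first that $\be<0$. In both (i) and (ii) every edge of $\cH$ is then independent, because $f>h$ in (i). Thus $1\le\ex(n,\cP)\le Cn^\be$, which bounds $n$, and hence also $k\le2^nn^{-\be}$. So the theorem is vacuous for large $k_0$.

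Now let $\be\ge0$. Since $\cP$ is hereditary, every nonempty independent set $I$ has $e(\cH[I])\le\ex(|I|,\cP)\le C|I|^\be$. Also $e(\cH[\emptyset])\le1$, so \eqref{eq:hyp} holds. Discarding repeated edges of $\cF$ does not change the independent sets, so we may assume there are none.

In case (ii), every edge of $\cH$ is independent. As $\theta$ is decreasing, Proposition~\ref{prop:count} gives
\[k=O\big(1+e(\cF)^{\theta(\max\{f,2\})}\big),\qquad\text{where }\ \theta(\max\{f,2\})=\frac{\ga-\max\{f,2\}+2}{2}.\]

In case (i) we must also count the edges of $\cH$ that contain an edge of $\cF$. An edge of $\cF$ of size $s$ lies in at most $n^{h-s}$ edges of $\cH$. For $s\ge f\ge\ga$, the bound $m_s\le n^s$ gives
\[m_sn^{h-s}=n^\be\,m_s\,n^{\ga-s}\le n^\be\,m_s^{\ga/s}.\]
Adding these terms to the bound of Proposition~\ref{prop:count}, we obtain
\[k=O\Big(1+\sum_{s=f}^{f'}m_s^{\ga/s}\Big)=O\big(1+e(\cF)^{\ga/f}\big).\]

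In both cases the term $1$ can be absorbed once $k_0$ is large enough, and solving for $e(\cF)$ proves the theorem.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

\textbf{Optimal Bounds.} Spiro~\cite[Question~5.1]{Spiro} asked whether the exponent $f/(h-\be)$ is also valid under the hypotheses of Theorem~\ref{thm:main}(ii). That theorem shows that it is valid for $f\le2$. For $3\le f<h-\be$ and $\be\ge0$ we have $\frac{2}{h-\be-f+2}<\frac{f}{h-\be}$, so Proposition~\ref{prop:sharp} shows that the answer is no.

\medskip
\textbf{Large Edges.} The upper bound $f'$ can be dropped from Theorem~\ref{thm:main}. To see this, replace each edge of $\cF$ having more than $\max\{f,h+1\}$ vertices by a subset of exactly that size. This creates no new independent sets, so \eqref{eq:hyp} still holds. It does not increase $e(\cF)$, and the new edges are too large to lie in an edge of $\cH$. The proof then applies unchanged.

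\medskip
\textbf{An Open Problem.} Proposition~\ref{prop:sharp} concerns abstract pairs, and pairs that come from graphs have more structure. So Spiro's question remains of interest in that setting.

\begin{quest}
Can the exponent in Theorem~\ref{thm:graphs}(ii) be replaced by $f/(h-\be)$?
\end{quest}

\end{document}
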